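\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Eigenvalue asymptotics on a half-line]
{A short proof of the eigenvalue asymptotics for non-self-adjoint
Schr\"odinger operators on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Shin's asymptotic formula for the
eigenvalues $E_n$ of $-y''+V(x)y=Ey$ on $[0,\infty)$, where $V$ is a monic complex
polynomial of degree $m$ and a Dirichlet or complex Robin condition is imposed at $0$.
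We obtain all $m+2$ terms, the remainder $O(|E_n|^{-1/2-1/m})$, and the exact index $n$.
The proof consists of one Gronwall estimate, applied on five fixed segments, and the
argument principle.
\end{abstract}

\maketitle

\section{\bf Introduction and results}\label{intro}

This paper gives a short proof of a theorem of Shin \cite{Shin}, which expresses the index
of a large eigenvalue of a half-line Schr\"odinger operator with complex polynomial
potential through fractional powers of that eigenvalue. The proof needs no prior
asymptotic theory of differential equations, and a single computation gives both the
location of the eigenvalues and their numbering.

Fix an integer $m\geq2$, a vector $a=(a_1,\dots,a_m)\in\C^m$ and $\theta\in\C$, and let
$P(x)=a_1x^{m-1}+\dots+a_m$. The eigenvalue problem is
\begin{gather}
-y''(x)+\left[x^m+P(x)\right]y(x)=Ey(x),\qquad x\geq0,\label{ode}\\
y(0)\cos\theta+y'(0)\sin\theta=0,\qquad y(+\infty)=0.\label{bc}
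\end{gather}
As usual, the multiplicity of an eigenvalue is its order as a zero of
$y(0)\cos\theta+y'(0)\sin\theta$, where $y$ is a nontrivial decaying solution of
\eqref{ode} that is locally analytic in $E$ (see Lemma \ref{weyl}). We list the eigenvalues
with multiplicity as $E_0,E_1,\dots$, in order of nondecreasing modulus.

Titchmarsh \cite[Chap.~7]{Titchmarsh} treated real, increasing, convex potentials. For
complex polynomials, Sibuya \cite{Sibuya} proved that the spectrum is discrete and
infinite, and Fedoryuk \cite{Fedoryuk} showed that the eigenvalues have expansions to all
orders (see the account in \cite{Shin05}). Shin first found an explicit formula with error
$o(1)$ and an undetermined shift of the index \cite{Shin05}. He then proved the following
theorem for $m\geq3$ \cite[Theorem 1.1]{Shin}.

To state it, let $b_{j,k}(a)$ denote the coefficient of $x^{mk-j}$ in
$\binom{1/2}{k}P(x)^k$, so that $b_{0,0}=1$. Put $\rho=\frac12+\frac1m$,
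$s_j=\frac{j-1}{m}$ and
\begin{equation}\label{cj}
c_j(a)=-\frac{1}{m\,\Gamma\left(\frac32-s_j\right)}
\sum_{j/m\leq k\leq j}\frac{\Gamma(k-s_j)}{\Gamma\left(k-\frac12\right)}\,b_{j,k}(a),
\qquad 0\leq j\leq m+1.
\end{equation}
In particular $c_0=(2\pi)^{-1}B\left(\frac12,1+\frac1m\right)>0$. We check in the Appendix
that these are the coefficients of \cite{Shin}.

\begin{theorem}\label{main}
Let $(\kappa,\eta)=\left(\frac14,\cot\theta\right)$ if $\sin\theta\neq0$, and
$(\kappa,\eta)=\left(\frac34,0\right)$ if $\sin\theta=0$. Using principal powers, set
\[
N(E)=\sum_{j=0}^{m+1}c_j(a)E^{\frac12+\frac{1-j}{m}}+\frac{\eta}{\pi}E^{-\frac12}.
\]
The eigenvalues of \eqref{ode}, \eqref{bc} form an infinite sequence $\{E_n\}_{n\geq0}$
with $|E_n|\to\infty$, and
\begin{equation}\label{formula}
N(E_n)=n+\kappa+O\left(|E_n|^{-\frac12-\frac1m}\right)\qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

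The proof in \cite{Shin} is the only earlier proof of the full statement that we know.
It uses Sibuya's solutions in three Stokes sectors, their Wronskians, a sharpened form of
their high-energy asymptotics, and regularized integrals that depend on the parity of $m$.
The index is imported from a theorem of Titchmarsh for the potential $x^m$ and then
carried to general $a$ by a continuity argument.

None of these steps occurs here. We rescale so that $|E|=1$ and normalize the decaying
solution at the finite point $2$, where a crude bound coming from convexity suffices. For
$E$ near $1$, the quadrilateral with vertices $0$, $e^{-\pi i/m}$, $2$, $e^{\pi i/m}$
surrounds the turning point. One combination of $y$ and $y'$ can be followed to the top
vertex both from $0$ and from $2$. This gives one linear equation for the Cauchy data at
$0$, and the bottom vertex gives a second. The diagonal $[0,2]$ handles all other $E$. The
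three resulting exponents are pieces of one function, whose increment around the circle is
essentially $2\pi iN$. Hence the argument principle supplies the index.

Section \ref{conseq} records two consequences of the theorem. Section \ref{classical}
proves the two classical lemmas that we need, and Section \ref{circle} applies them on the
five segments. Theorem \ref{main} is proved in Section \ref{proof}. The Appendix computes
the coefficients from a beta integral.

The individual tools are old, and our contribution is the way they are combined.
Lemma \ref{weyl} is a form of Weyl's exhaustion argument \cite{Weyl}. Lemma \ref{segment}
is a simple case of the Liouville--Green approximation on progressive paths
\cite[Chap.~6]{Olver}; see \cite{DM} for a modern account. Going around a turning point is
an idea of Zwaan \cite{Zwaan}, developed rigorously in \cite{FF} and
\cite[Chap.~13]{Olver}, and actions were written as loop integrals by Dunham
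\cite{Dunham}. Counting eigenvalues on large contours is standard for problems on a finite
interval \cite[Chap.~2]{PT}. Recently Ramond \cite{Ramond} determined the exact index for
the related $\mathcal{PT}$-symmetric oscillators by a different method, based on
cross-ratios of Sibuya's solutions; his remainder estimate relies on \cite{Shin}.

\section{\bf Spectral consequences of the main result}\label{conseq}

We recall one direct and one inverse result from \cite[\S2]{Shin}. Neither is used later.

\begin{corollary}
For large $n$, the eigenvalue $E_n$ is simple and $|E_n|<|E_{n+1}|$. Given $\kappa$, the
sequence $\{E_n\}$ determines $a$ and $\eta$.
\end{corollary}

\begin{proof}
Step 4 of Section \ref{proof} places $E_n$ in an annulus about $0$ that contains exactly
one eigenvalue, counted with multiplicity. This gives the first claim. Next,
\eqref{formula} determines the function $N$, because all its exponents exceed $-\rho$. For
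$1\leq j\leq m$, the term $k=1$ of \eqref{cj} is a nonzero multiple of $a_j$, and the other
terms involve only $a_1,\dots,a_{j-1}$. So $N$ determines $a$. Its last coefficient,
$c_{m+1}(a)+\eta/\pi$, then determines $\eta$.
\end{proof}

\section{\bf Work of Weyl, Liouville and Green}\label{classical}

In this section we rescale the equation and prove two lemmas about its solutions. For a
large real number $R$, put
\[
x=R^{1/m}z,\qquad E=R\lambda,\qquad \varepsilon=R^{-1/m},\qquad h=R^{-\rho}.
\]
From now on primes denote derivatives in $z$. Equation \eqref{ode} becomes
\begin{equation}\label{scaled}
h^2y''=qy,\qquad q(z)=z^m-\lambda+\sum_{j=1}^m a_j\varepsilon^jz^{m-j},
\end{equation}
and its solutions are entire in $z$. We always assume that $|\lambda|<2$ and that $R$ is
sufficiently large. Constants in $O$-terms do not depend on $R$ or $\lambda$.

Given a solution $y$ and a branch of $\log q$, define
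\begin{equation}\label{uv}
u=q^{1/4}y-hq^{-1/4}y',\qquad v=q^{1/4}y+hq^{-1/4}y'.
\end{equation}
We have $\Re q\geq1$ on $[2,\infty)$, and at $z=2$ we always use the principal branch.

\begin{lemma}\label{weyl}
The solutions of \eqref{scaled} with $y(+\infty)=0$ form a one-dimensional space. It is
spanned by a solution that is analytic in $|\lambda|<2$ and satisfies $u(2)=1$ and
$|v(2)|\leq5$.
\end{lemma}

\begin{proof}
For every solution, $|y|^2$ is convex on $[2,\infty)$, since there
\begin{equation}\label{convex}
\left(|y|^2\right)''=2|y'|^2+2h^{-2}(\Re q)|y|^2\geq2h^{-2}|y|^2.
\end{equation}
So a decaying solution with $y(2)=0$ is trivial, and the dimension is at most one.

For $L>2$, take the solution with $y(L)=0$ and $y'(L)=1$, which is analytic in $\lambda$.
By convexity $|y|$ is nonincreasing on $[2,L]$. Hence $y(2)\neq0$, and $t=hy'(2)/y(2)$ has
$\Re t\leq0$. With $p=q(2)^{1/2}$ we get $|p-t|\geq\Re p\geq|p|/2$. Therefore $u(2)\neq0$
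and
\[
\left|\frac{v(2)}{u(2)}\right|=\left|\frac{2p}{p-t}-1\right|\leq5.
\]
Divide $y$ by $u(2)$. By Montel's theorem, the functions $\lambda\mapsto v(2)$ converge
locally uniformly along some sequence $L\to\infty$, and so the solutions converge too. The
limit is a solution, analytic in $\lambda$, with $u(2)=1$, $|v(2)|\leq5$ and $|y|$
nonincreasing on $[2,\infty)$. If $|y|$ had a positive limit, \eqref{convex} would make it
unbounded. Thus $y(+\infty)=0$.
\end{proof}

\begin{definition}
A segment from $z_0$ to $z_1$ in the disc $|z|\leq2$, carrying a continuous branch of
$\log q$, is {\it progressive} if $\Re\left[(z_0-z_1)q^{1/2}\right]\geq c$ on it, with
$c>0$ independent of $R$ and $\lambda$.
\end{definition}

On such a segment $q$ is bounded away from zero, so $q'/q=O(1)$.

\begin{lemma}\label{segment}
On a progressive segment from $z_0$ to $z_1$, let
$G(z)=\exp\big(h^{-1}\int_{z_0}^zq^{1/2}\big)$. Every solution of \eqref{scaled} satisfies
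\[
G(z_1)u(z_1)=u(z_0)+O(hM),\qquad G(z_1)v(z_1)=O(hM),
\]
where $M=|u(z_0)|+|v(z_0)|$.
\end{lemma}

\begin{proof}
Differentiating \eqref{uv} gives
\[
u'=-\frac{q^{1/2}}{h}u+\frac{q'}{4q}v,\qquad v'=\frac{q^{1/2}}{h}v+\frac{q'}{4q}u.
\]
Regard $U=Gu$ and $V=Gv$ as functions of $t\in[0,1]$, where $z=z_0+t(z_1-z_0)$. Then
\[
\dot U=gV,\qquad \dot V=-\frac2h(z_0-z_1)q^{1/2}\,V+gU,\qquad
g=(z_1-z_0)\frac{q'}{4q}=O(1).
\]
It follows that $\frac{d}{dt}(|U|^2+|V|^2)\leq2|g|(|U|^2+|V|^2)$, so $U=O(M)$ by
Gronwall's inequality. Variation of constants in the equation for $V$ now gives
\[
|V(t)|\leq Me^{-2ct/h}+O(M)\int_0^te^{-2c(t-s)/h}\,ds\leq Me^{-2ct/h}+O(hM).
\]
Hence $V(1)=O(hM)$ and $U(1)-U(0)=\int_0^1gV\,dt=O(hM)$.
\end{proof}

\section{\bf Asymptotics on the circle $|E|=R$}\label{circle}

In this section $y$ is the solution of Lemma \ref{weyl}. Put $\tau=\eta R^{-1/2}$ and
\[
D(\lambda)=\begin{cases}
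-2hy'(0)-2\tau y(0)&\text{if }\sin\theta\neq0,\\
2y(0)&\text{if }\sin\theta=0.
\end{cases}
\]
This function is analytic in $|\lambda|<2$. Its zeros there are the eigenvalues divided by
$R$, with the same multiplicities. We will estimate $D$ on the whole unit circle.

Let $z_\pm=e^{\pm\pi i/m}$, and consider three paths from $0$ to $2$:
\[
\gamma_0=[0,2],\qquad \gamma_\pm=[0,z_\pm]\cup[z_\pm,2].
\]
Along each path we continue $\log q$ from its principal value at $2$. The closed triangle
with vertices $0,z_\pm,2$ lies in the sector $0\leq\pm\arg z\leq\pi/m$, so
\begin{equation}\label{triangle}
\pm\Im z^m\geq0\quad\text{on the closed triangle between $\gamma_0$ and $\gamma_\pm$.}
\end{equation}

\begin{lemma}\label{paths}
There is $\delta\in(0,\frac12)$ such that the following hold for all small
$\varepsilon\geq0$.
\begin{itemize}
\item[(i)] If $|\lambda-1|\leq\delta$, the four segments from $0$ to $z_\pm$ and from $2$
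to $z_\pm$ are progressive.
\item[(ii)] If $\lambda=e^{i\varphi}$ with $\delta\leq\varphi\leq2\pi-\delta$, the segment
from $2$ to $0$ is progressive.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By compactness it suffices to check the strict inequalities for $q=z^m-1$, and by
symmetry only on $\gamma_+$. There $q\neq0$, and $0\leq\arg q\leq\pi$ by \eqref{triangle}.
Since $-\frac\pi2<\arg(2-z_+)<0$, we get $\Re[(2-z_+)q^{1/2}]>0$. On $[0,z_+]$ we have
$\arg q=\pi$, so $\Re[-z_+q^{1/2}]=|q|^{1/2}\sin\frac{\pi}{m}>0$.

(ii) By compactness we may take $\varepsilon=0$. Then $q=z^m-\lambda$ avoids $(-\infty,0]$
for $0\leq z\leq2$, so $\Re q^{1/2}>0$.
\end{proof}

For $\sigma\in\{0,+,-\}$, write $Q_\sigma$ for the number $q(0)=a_m/R-\lambda$ with the
branch of the logarithm that belongs to $\gamma_\sigma$. On the ranges of $\lambda$ in
Lemma \ref{paths}, define
\[
S_\sigma=\frac1h\int_{\gamma_\sigma}q^{1/2}\,dz,\qquad
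F_\sigma=S_\sigma+\left(\tfrac12-\kappa\right)\log Q_\sigma-\tau Q_\sigma^{-1/2}.
\]
These are continuous in $\lambda$, and $F_\sigma-S_\sigma=O(1)$. By continuity from the
case $q=z^m-1$,
\begin{equation}\label{logQ}
\log Q_\pm=\log(\lambda-a_m/R)\pm\pi i .
\end{equation}

\begin{theorem}\label{Dasy}
For $\lambda=e^{i\varphi}$ we have
\begin{align}
D&=e^{F_0}\left(1+O(h)\right)&&\text{if }\delta\leq\varphi\leq2\pi-\delta,\label{far}\\
D&=e^{F_+}+e^{F_-}+O(h)\left(|e^{F_+}|+|e^{F_-}|\right)
&&\text{if }|\varphi|\leq\delta.\label{near}
\end{align}
\end{theorem}

\begin{proof}
Let $\sigma$ run over $\{0\}$ in the first case and over $\{+,-\}$ in the second, and put
$A=\sum_\sigma|e^{S_\sigma}|$. We claim that
\begin{equation}\label{data}
\begin{aligned}
2y(0)&=\sum_\sigma Q_\sigma^{-1/4}e^{S_\sigma}+O(hA),\\
-2hy'(0)&=\sum_\sigma Q_\sigma^{1/4}e^{S_\sigma}+O(hA).
\end{aligned}
\end{equation}
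This implies the theorem, because $\tau^2=O(R^{-1})=O(h)$ and therefore
$1-\tau Q_\sigma^{-1/2}=\exp(-\tau Q_\sigma^{-1/2})+O(h)$.

In the first case, Lemma \ref{segment} on the segment from $2$ to $0$ gives
$u(0)=e^{S_0}+O(hA)$ and $v(0)=O(hA)$. By \eqref{uv}, their sum and difference give
\eqref{data}.

In the second case, let $u_\pm$ be the value of $u(0)$ for the branch on $\gamma_\pm$, and
let $Y=|y(0)|+h|y'(0)|$. Apply Lemma \ref{segment} from $2$ to $z_\pm$ and from $0$ to
$z_\pm$:
\begin{align*}
u(z_\pm)\exp\Big(\frac1h\int_2^{z_\pm}q^{1/2}\,dz\Big)&=1+O(h),\\
u(z_\pm)\exp\Big(\frac1h\int_0^{z_\pm}q^{1/2}\,dz\Big)&=u_\pm+O(hY).
\end{align*}
The second left-hand side is $e^{S_\pm}$ times the first. Thus
\begin{equation}\label{upm}
u_\pm=e^{S_\pm}+O(hA)+O(hY).
\end{equation}
Since $Q_+^{1/2}=-Q_-^{1/2}$, definition \eqref{uv} gives the exact identities
\[
2y(0)=Q_+^{-1/4}u_++Q_-^{-1/4}u_-,\qquad -2hy'(0)=Q_+^{1/4}u_++Q_-^{1/4}u_-.
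\]
Inserting \eqref{upm}, we find first $Y=O(A)+O(hY)$, hence $Y=O(A)$, and then
\eqref{data}.
\end{proof}

The next lemma shows how the three exponents fit together.

\begin{lemma}\label{glue}
We have $F_0=F_-$ at $\lambda=e^{i\delta}$ and $F_0=F_+$ at $\lambda=e^{-i\delta}$. For
$|\lambda-1|\leq\delta$,
\begin{equation}\label{jump}
F_+-F_-=2\pi i\left(N(R\lambda)+\tfrac12-\kappa\right)+O(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=e^{\mp i\delta}$. By \eqref{triangle},
$\pm\Im q\geq\sin\delta-O(\varepsilon)>0$ on the triangle between $\gamma_0$ and
$\gamma_\pm$. So both paths carry the principal branch of $\log q$, and Cauchy's theorem
gives $F_0=F_\pm$.

By \eqref{logQ}, with $E=R\lambda$,
\[
F_+-F_-=S_+-S_-+2\pi i\left(\tfrac12-\kappa\right)+2i\eta(E-a_m)^{-1/2}.
\]
The last term is $2i\eta E^{-1/2}+O(h)$. Now \eqref{jump} follows from the binomial
expansion of $S_+-S_-$, which is carried out in Lemma \ref{action}.
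\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{proof}

Throughout this section $R\geq R_0$, where $R_0$ is a sufficiently large constant.

\smallskip
{\it Step 1: The function $N$ on an arc.} Write $N=N(Re^{i\varphi})$. Uniformly for
$|\varphi|\leq\delta$, as $R\to\infty$,
\[
N\sim c_0R^\rho e^{i\rho\varphi},\qquad
\partial_\varphi N\sim i\rho c_0R^\rho e^{i\rho\varphi}.
\]
Since $\rho\delta<\pi/4$, we have $\Im\partial_\varphi N>|\Re\partial_\varphi N|$, and
$\Im N$ has opposite signs at $\varphi=\pm\delta$. So $N$ is real at exactly one point
$\varphi_R\in(-\delta,\delta)$. Call its value there $\nu(R)$. The function $\nu$ is
continuous by the implicit function theorem, and $\nu(R)\to+\infty$. Integrating
$\partial_\varphi N$ from $\varphi_R$ gives
\begin{equation}\label{cone}
|\Re N-\nu(R)|\leq\operatorname{sgn}(\varphi-\varphi_R)\,\Im N,\qquad|\varphi|\leq\delta.
\end{equation}

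\smallskip
{\it Step 2: Location.} Let $E$ be an eigenvalue with $|E|=R$. Then $|\arg E|<\delta$ by
\eqref{far}, and $e^{F_+-F_-}=-1+O(h)$ by \eqref{near}. By \eqref{jump}, and then by
\eqref{cone}, there is an integer $\ell$ with
\begin{equation}\label{location}
N(E)=\ell+\kappa+O(h),\qquad \nu(R)=\ell+\kappa+O(h).
\end{equation}

\smallskip
{\it Step 3: Counting.} We claim that if $k=\nu(R)+\frac12-\kappa$ is an integer, then the
disc $|E|<R$ contains exactly $k$ eigenvalues.

Let $\lambda=e^{i\varphi}$ go once around the unit circle, starting from $\varphi_R$.
Define $F$ to be $F_-$, $F_0$, $F_+$ on the successive intervals
\[
[\varphi_R,\delta],\qquad[\delta,2\pi-\delta],\qquad[2\pi-\delta,2\pi+\varphi_R].
\]
By Lemma \ref{glue}, $F$ is continuous in $\varphi$, and its total increment is
$2\pi ik+O(h)$.

On the middle interval $De^{-F}=1+O(h)$. On the first and last intervals, \eqref{near},
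\eqref{jump} and \eqref{cone} give
\[
De^{-F}=1+e^{w}+O(h),\qquad w=\pm2\pi i\left(N-\nu(R)\right),\qquad\Re w\leq-|\Im w|,
\]
with the plus sign on the first interval and the minus sign on the last. If
$|\Im w|\leq\pi/2$, then $\Re e^w\geq0$. Otherwise $|e^w|\leq e^{-\pi/2}<\frac12$. Hence
$\Re(De^{-F})>0$ on all three intervals. So $D$ has no zero on the circle, and the
increment of $\arg D$ differs from $2\pi k$ by at most $\pi+O(h)$. Being a multiple of
$2\pi$, it equals $2\pi k$. The claim follows from the argument principle.

\smallskip
{\it Step 4: The index.} Step 3 applies to arbitrarily large $R$ and $k$. So there are
infinitely many eigenvalues, and only finitely many in each disc. Let $n$ be large, put
$R=|E_n|$, and take $\ell$ from \eqref{location}. Then
\[
\nu(R_0)<\ell+\kappa-\tfrac12<\nu(R)<\ell+\kappa+\tfrac12.
\]
By the intermediate value theorem there are radii $R_0<R_-<R<R_+$ with
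$\nu(R_\pm)=\ell+\kappa\pm\frac12$. By Step 3, exactly $\ell$ eigenvalues have modulus less
than $R_-$, and exactly $\ell+1$ have modulus less than $R_+$. Since $R_-<|E_n|<R_+$, we
conclude that $n=\ell$. As $h=|E_n|^{-\rho}$, the first equation in \eqref{location} is
\eqref{formula}. \qed

\appendix
\section{\bf Computing $c_j(a)$}

\begin{lemma}\label{action}
For $|\lambda-1|\leq\delta$ and $E=R\lambda$,
\[
\frac{S_+-S_-}{2\pi i}=\sum_{j=0}^{m+1}c_j(a)E^{\frac12-s_j}+O(h).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{paths} with $\varepsilon=0$, the function $z^m-\lambda$ is bounded away from
zero on $\gamma_\pm$. Since $q=z^m-\lambda+\varepsilon^mP(z/\varepsilon)$ and
$\varepsilon^{m+2}=h^2$, the binomial series gives, uniformly on these paths,
\begin{equation}\label{binomial}
q^{1/2}=\sum_{j=0}^{m+1}\varepsilon^j\sum_{j/m\leq k\leq j}
b_{j,k}(a)\,z^{mk-j}(z^m-\lambda)^{\frac12-k}+O(h^2).
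\end{equation}
For an integer $r\geq0$, $\alpha=(r+1)/m$ and $\beta\in\C$, we have
\begin{equation}\label{beta}
\frac1{2\pi i}\Big(\int_{\gamma_+}-\int_{\gamma_-}\Big)z^r(z^m-\lambda)^\beta\,dz
=-\frac{\Gamma(\alpha)\,\lambda^{\alpha+\beta}}{m\,\Gamma(-\beta)\,\Gamma(\alpha+\beta+1)}.
\end{equation}
Indeed, both sides are entire in $\beta$ and analytic in $\lambda$, so we may assume that
$\beta>0$ and $\lambda>0$. Flatten both paths onto $[0,2]$. The integrals over
$[\lambda^{1/m},2]$ cancel, and $\arg(z^m-\lambda)=\pm\pi$ on the rest. So the left-hand
side equals
\[
\frac{\sin\pi\beta}{\pi}\int_0^{\lambda^{1/m}}z^r(\lambda-z^m)^\beta\,dz
=\frac{\sin\pi\beta}{\pi m}\,B(\alpha,\beta+1)\,\lambda^{\alpha+\beta},
\]
and $\Gamma(\beta+1)\sin\pi\beta=-\pi/\Gamma(-\beta)$ gives \eqref{beta}.

To finish, integrate \eqref{binomial} using \eqref{beta} with $\alpha=k-s_j$ and
$\beta=\frac12-k$, and note that
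$h^{-1}\varepsilon^j\lambda^{\frac12-s_j}=E^{\frac12-s_j}$.
\end{proof}

\begin{remark}
We verify that \eqref{cj} agrees with the notation of \cite{Shin}. The value of $c_0$ is
the same, so let $j\geq1$ and $s=s_j$. Sums run over $j/m\leq k\leq j$, as in the remark
that closes \cite[\S6]{Shin}. If $s=\frac12$, Shin's coefficient is
$-\frac1m\sum_kb_{j,k}(a)$, which is \eqref{cj}. Otherwise it is
$\pi^{-1}\cos(\pi s)\sum_kK_{m,j,k}\,b_{j,k}(a)$. After the substitution $\xi=t^m$, his
definition of $K_{m,j,k}$ reads
\[
mK_{m,j,k}=\int_0^\infty\left(\xi^{k-s-1}(1+\xi)^{\frac12-k}-\chi\,\xi^{-s-\frac12}\right)d\xi,
\]
with $\chi=1$ for $s<\frac12$ and $\chi=0$ for $s>\frac12$. In both cases this equals
\[
\int_0^\infty\left(\xi^{k-s-1}(1+\xi)^{\frac12-k}-\mathbf 1_{\xi>1}\,\xi^{-s-\frac12}\right)d\xi
+\frac1{s-\frac12}.
\]
The last expression is meromorphic in $-\frac12<\Re s<k$. For $\frac12<s<k$ it is the beta
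integral $\Gamma(k-s)\Gamma(s-\frac12)/\Gamma(k-\frac12)$, so it has this value throughout.
The identity $\pi^{-1}\cos(\pi s)\,\Gamma(s-\frac12)=-1/\Gamma(\frac32-s)$ now gives
\eqref{cj}.
\end{remark}

\end{document}
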